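\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Multiply minimal points for prescribed sets of iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furstenberg asked whether every system $(X,T)$ has a point $x$ such that $(x,\ldots,x)$ is minimal under $T\times T^2\times\cdots\times T^d$. Huang, Shao and Ye showed that this can fail for $d=2$. We determine all the possible patterns of failure. The finite sets $F$ of nonzero integers for which $\prod_{a\in F}T^a$ has a minimal diagonal point form a hereditary, dilation invariant family containing the singletons, and every such family is realized by a minimal weakly mixing system.

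We also construct, for each $d$, a system in which every point is multiply minimal of order $d$ and no point is of order $d+1$, and a single counterexample to all nontrivial polynomial versions of the question. Finally, the existence of a multiply minimal point is shown to be a complete analytic property of minimal systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, a {\em system} $(X,T)$ consists of a compact metric space $X$ and a homeomorphism $T$ of $X$. It is {\em minimal} if all its orbits are dense, and {\em weakly mixing} if $T\times T$ has a dense orbit. A point is {\em minimal} if its orbit closure is a minimal system. Equivalently, its set of return times to each of its neighborhoods is {\em syndetic}, that is, has bounded gaps \cite{GH}.

By a {\em set of exponents} we mean a non-empty finite set $F\subset\Z\setminus\{0\}$. Let $\tau_F=\prod_{a\in F}T^a$ act on $X^F$. We call $x\in X$ {\em $F$-minimal} if the diagonal point $x^{(F)}=(x)_{a\in F}$ is minimal under $\tau_F$. When $F=\{1,\ldots,d\}$ we write $\tau_d$ for $\tau_F$, and say that $x$ is {\em multiply minimal of order $d$}. Put
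$$\cM(X,T)=\{F:\ X\text{ has an $F$-minimal point}\}.$$

\medskip

In every system some diagonal point is recurrent under $\tau_d$ \cite{FW}, and Furstenberg \cite[p.~231]{F81} asked whether some diagonal point is even minimal. All points are multiply minimal of every order in distal systems, in doubly minimal systems \cite{AM}, and in the proximal extension of an odometer built by Lin and Ouyang \cite{LO}. Huang, Shao and Ye \cite{HSY} answered the question negatively. Using Ratner's theorems and a quaternion lattice, they found a horocycle map such that, for all distinct coprime $p,q\in\N$, every point $(x,x)$ has a dense orbit under $T^p\times T^q$ and is not minimal.

In these examples either all sets of positive exponents belong to $\cM(X,T)$, or only the singletons do. We describe everything that lies in between. Our first result strengthens the theorem of \cite{HSY} to any number of iterates, to polynomial iterates, and to a prescribed group of bad ratios. Let $\cP$ be the set of nonzero polynomials $p$ with $p(\Z)\subset\Z$ and $p(0)=0$. For a subgroup $H$ of the multiplicative group $\Q^*$, say that $F$ is {\em $H$-separated} if $a/b\notin H$ for all distinct $a,b\in F$.

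\medskip
\noindent{\bf Theorem A:} {\it For every subgroup $H$ of $\Q^*$ there is a minimal weakly mixing system $(X,T)$ on the Cantor set with the following properties.
\begin{enumerate}
\item For every $x\in X$, every $d\in\N$ and all distinct $p_1,\ldots,p_d\in\cP$, the set
$\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in\N\}$ is dense in $X^d$.
\item If $F$ is $H$-separated, then $(X^F,\tau_F)$ is minimal, so every point is $F$-minimal. Otherwise no point is $F$-minimal.
\end{enumerate}}
\medskip

In an arbitrary minimal weakly mixing system, (1) is known for a residual set of points \cite{G94,HSY19}. For $d=1$, systems in which it holds at every point are provided by a theorem of Bernshteyn and Frisch \cite{BF}.

\begin{cor}\label{cor}
\begin{enumerate}
\item For every $d\in\N$ there is a minimal weakly mixing system in which every point is multiply minimal of order $d$, and no point is multiply minimal of order $d+1$.
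\item There is a minimal weakly mixing system $(X,T)$ with the following property. If a non-empty finite set $P\subset\cP$ is not a single linear polynomial, then every $x\in X$ has a neighborhood $U$ such that
$$\{n\in\Z:\ T^{p(n)}x\in U\text{ for all }p\in P\}$$
is not syndetic.
\end{enumerate}
\end{cor}

For a single linear polynomial these sets are syndetic at every minimal point, so (2) decides the polynomial form of Furstenberg's question for every $P$. In a minimal weakly mixing system they are piecewise syndetic for a residual set of points \cite[Theorem C]{HSY23}. Kwietniak and Oprocha \cite[Question 5]{KO} asked whether minimality of $\tau_2$ implies that of every $\tau_d$ for weakly mixing maps, and the systems in (1) show that it does not. That conclusion alone also follows by taking $T=S\times S^3$ with $S$ doubly minimal, as in an example in \cite{HSY}, but such a product has multiply minimal points of all orders.

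\medskip

Call a family $\cF$ of sets of exponents {\em admissible} if it contains all singletons, contains all non-empty subsets of its members, and satisfies
$$F\in\cF\iff kF\in\cF\qquad(k\in\Z\setminus\{0\}).$$
These conditions are easily seen to hold for $\cM(X,T)$. Our second result says that there are no other restrictions.

\medskip
\noindent{\bf Theorem B:} {\it A family $\cF$ equals $\cM(X,T)$ for some system $(X,T)$ if and only if it is admissible. In that case $(X,T)$ can be chosen minimal and weakly mixing, with one point that is $F$-minimal for all $F\in\cF$.}
\medskip

For instance, a system may have a point that is $F$-minimal whenever $|F|\le d$, and no $F$-minimal point for any $F$ with $|F|>d$.

One may also hope for a criterion that tells which minimal systems have multiply minimal points. The last result rules out any Borel criterion. Let $\mathcal K$ be the space of minimal subsystems of the shift on $(\{0,1\}^\N)^\Z$, with the Hausdorff metric topology. It is a Polish space, and contains a copy of each zero-dimensional minimal system.

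\medskip
\noindent{\bf Theorem C:} {\it For every $d\ge2$, the set of systems in $\mathcal K$ that have a multiply minimal point of order $d$ is complete analytic. In particular it is not Borel.}
\medskip

From \cite{HSY} we take the idea of using a conjugacy between $T^a$ and $T^b$ to make $T^a\times T^b$ non-minimal. We replace the horocycle flow by a symbolic action of an affine group over $\Q$, and no homogeneous dynamics is used. Forcing minimality by inserting patterns at sparse markers is a known technique, see \cite{FT,FSZ}, and it is combined with probabilistic arguments in \cite{BF}. Our induction hypothesis is a variant of the finite extension property of \cite{BMP}. The main work is to control diagonal orbits at every point, and to do so while allowing exactly one point to be fixed by the dilations. Theorems B and C are then obtained by blowing up that point.

\medskip
Section 2 contains the construction and the proof of Theorem A. Theorem B is proved in Section 3. In Section 4 we prove Theorem C and state two questions.

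\section{Multiple recurrence in actions of affine groups}

The aim of this section is Theorem A, which we deduce from Proposition \ref{prop-main} below.

\subsection{Affine groups}

Fix a subgroup $H$ of $\Q^*$. Let $\Gamma$ be the countable group of maps $u\mapsto ru+c$ of $\Q$ with $r\in H$ and $c\in\Q$, and let $e$ be its identity. Write $t_c(u)=u+c$ and $g_r(u)=ru$, and let $r(\gamma)$ be the slope of $\gamma\in\Gamma$. Then
\begin{equation}\label{eq-comm}
\gamma t_c=t_{r(\gamma)c}\,\gamma .
\end{equation}
When $\Gamma$ acts on a space, $T$ denotes the action of $t_1$.

\begin{prop}\label{prop-main}
There are an action of $\Gamma$ by homeomorphisms on a Cantor set $Y$ and a set $\cE\subset Y$ such that:
\begin{enumerate}
\item $(Y^F,\tau_F)$ is minimal for every $H$-separated $F$;
\item for every $y\in Y\setminus\cE$ and every finite $P\subset\cP$, the set $\{(T^{p(n)}y)_{p\in P}:n\in\N\}$ is dense in $Y^P$.
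\end{enumerate}
Moreover, either of the following can be arranged:
\begin{itemize}
\item {\em (plain case)} $\cE=\emptyset$;
\item {\em (pointed case)} $\cE=\{t_qy_0:q\in\Q\}$, where $g_ry_0=y_0$ for all $r\in H$.
\end{itemize}
\end{prop}

The two cases will be treated together.

\subsection{Local rules}

Fix an integer valued length function on $\Gamma$ with finite balls $B_m$; for example, enumerate $\Gamma$ and take the word length in which the $i$-th element and its inverse have weight $i$. Thus $B_m=B_m^{-1}$, $B_mB_{m'}\subset B_{m+m'}$ and $\bigcup_mB_m=\Gamma$.

The letter $V$ stands for one of two $\Gamma$-sets: $\Gamma$ with left multiplication, or $\Q$ with the natural action. Its elements are called {\em sites}. We give $V$ the metric whose closed balls are the sets $B_mv$. For a finite $W\subset\Gamma$, let $\Fix_V(W)$ be the set of sites fixed by some element of $W\setminus\{e\}$. This set is empty for $V=\Gamma$ and finite for $V=\Q$.

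Let $A$ be a finite alphabet. The group acts on $A^\Gamma$ by $(\gamma y)(\delta)=y(\delta\gamma)$. For a labeling $\xi:V\to A$ and $v\in V$, define $\xi_v\in A^\Gamma$ by $\xi_v(\delta)=\xi(\delta v)$. Then $\xi_{\gamma v}=\gamma\xi_v$.

\begin{de}
A {\em rule} is a clopen set $R\subset A^\Gamma$. A labeling $\xi$ is {\em legal at $v$} if $\xi_v\in R$, and {\em legal} if it is legal at every site. The rule is {\em $m$-extensible} if it depends only on the coordinates in $B_m$ and the following holds for both choices of $V$: if $\Fix_V(B_m)\subset E\subset V$ and $\xi$ is legal at every site of $B_mE$, then some legal labeling agrees with $\xi$ on $E$.
\end{de}

An $m$-extensible rule is $m'$-extensible for all $m'\ge m$. Taking $E=\emptyset$ shows that it admits a legal labeling of $\Gamma$.

\medskip

The next three subsections describe one step of the construction. Its data are an $m$-extensible rule $R$ over $A$ with $m\ge1$, a non-empty finite set $P\subset\cP$ and, in the pointed case, a legal labeling $\xi^*:\Q\to A$. Choose legal labelings $u_1,\ldots,u_J$ of $\Gamma$ such that every legal labeling of $\Gamma$ agrees with one of them on $B_m$. Let $D$ be the largest degree in $P$, and put
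$$s=6m,\qquad C=\begin{cases}\emptyset&\text{in the plain case},\\ \{0\}\cup\Fix_\Q(B_{2s})&\text{in the pointed case}.\end{cases}$$

\subsection{Templates}

Let $N$ be a large integer, to be chosen in Lemma \ref{lem-random}. Implied constants may depend on the data of the step, but not on $N$. Put $N_1=\max\{|p(n)|:p\in P,\ 1\le n\le N\}$ and
$$W=\{\delta't_k\delta^{-1}:\ \delta,\delta'\in B_s,\ k\in\Z,\ |k|\le2N_1\}.$$
Then $W=W^{-1}$ and $|W|=O(N_1)$. If $\delta't_k\delta^{-1}$ has slope different from $1$, its fixed point is an affine function of $k$, with rational coefficients depending only on $\delta$ and $\delta'$. Hence there are $M\in\N$, independent of $N$, and an integer $L=O(N_1)$ such that
\begin{equation}\label{eq-par}
Mr(\delta)\in\Z\quad\text{and}\quad 2M|r(\delta)|N_1<L\qquad(\delta\in B_{3s}),
\end{equation}
and such that $K=\{i/M:i\in\Z,\ |i|\le L\}$ contains $C\cup\Fix_\Q(W)$.

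Let $\theta=t_{1/M}$. The $\theta$-orbits in $V$ are called {\em rows}; each is a copy of $\Z$. Let $\Lambda$ be the alphabet consisting of the {\em ordinary letters}
$$(\ell,i),\qquad 1\le\ell\le2L|W|+1,\quad 1\le i\le2L,$$
and, in the pointed case only, the {\em special letters} $c\in K$. An {\em ordinary block of type $\ell$} is a word $(\ell,1)(\ell,2)\cdots(\ell,h)$ with $L\le h\le2L$. In the pointed case there is also the {\em special block}, which lists $K$ in increasing order. The {\em index} of $(\ell,i)$ is $i$ and that of $c$ is $Mc$, so indices increase by one along a block.

A labeling $\eta:V\to\Lambda$ is a {\em template} if the following hold at every site $v$.
\begin{enumerate}
\item[(T1)] The word $\eta(v)\eta(\theta v)$ occurs in some concatenation of blocks.
\item[(T2)] If $\gamma\in W\setminus\{e\}$ and $\eta(\gamma v)=\eta(v)$, then $\eta(v)$ is a special letter $c$, and $\gamma(c)=c$.
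\end{enumerate}
By (T1), each row of a template is a concatenation of blocks. Let $\kappa$ be such that $\theta^i\in B_\kappa$ for $|i|\le5L$.

\begin{lem}\label{lem-temp}
\begin{enumerate}
\item Let $\Fix_V(W)\subset E\subset V$, and let $\eta$ satisfy {\rm(T1)} and {\rm(T2)} on $B_\kappa E$. Then there are a template $\eta'$ and a set $E'$ with $E\subset E'\subset B_\kappa E$, such that $\eta'=\eta$ on $E'$ and $\eta'$ has no special letter outside $E'$.
\item In the pointed case there is a template $\eta^*$ on $\Q$ with $\eta^*(c)=c$ for $c\in K$ and with no special letter outside $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Blocks have length at most $2L+1$. So each site of $E$ lies in a complete block of $\eta$, and this block is followed by another complete block. Let $E'$ be the union of the blocks that meet $E$. A maximal interval of a row disjoint from $E'$ is either infinite or contains a complete block. Thus $V\setminus E'$ can be cut into intervals with lengths between $L$ and $2L$.

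Keep $\eta$ on $E'$ and enumerate the new intervals. On each interval $I$ in turn, write an ordinary block whose type has not yet been used on $WI$. This is possible since $|WI|\le2L|W|$. The result $\eta'$ satisfies (T1).

Suppose that $\eta'(\gamma v)=\eta'(v)$ with $\gamma\in W\setminus\{e\}$. If both sites are in $E'$, then (T2) for $\eta$ applies. Otherwise, by the choice of types and the symmetry of $W$, both lie in the same new interval. Then $\gamma v=v$, which is impossible because $\Fix_V(W)\subset E'$.

(2) Label each $c\in K$ by itself. This is one special block, and (T2) holds for pairs of sites in $K$. As $\Fix_\Q(W)\subset K$, the argument above applies with $E'=K$.
\end{proof}

\subsection{A lemma on marks}

Let $\chi:\Lambda\to\{0,1,\ldots,J\}$ and $\eta:V\to\Lambda$. A site $v$ is an {\em anchor} of $\eta$ if $\eta(v)\in C$. For $1\le j\le J$, it is a {\em $j$-mark} if $B_{3s}v$ contains no anchor and
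$$\chi(\eta(v))=j,\qquad \chi(\eta(\delta v))=0\quad\text{for all }\delta\in B_s\setminus\{e\}.$$
It follows that distinct marks are at distance greater than $s$, and that no mark lies in $\Fix_V(B_s)$.

\begin{lem}\label{lem-random}
For large $N$ there is a map $\chi$ with the following property. Let $Q\subset P$ be non-empty, and let $\eta_p$, $p\in Q$, be templates on $\Gamma$. Assume that either
\begin{enumerate}
\item[(a)] $Q=\{n\mapsto an:a\in F\}$ for an $H$-separated set $F$, or
\item[(b)] all the $\eta_p$ are equal to one template, which has no anchor in $B_s$.
\end{enumerate}
Then for every $j:Q\to\{1,\ldots,J\}$ there is $n\in\{1,\ldots,N\}$ such that $t_{p(n)}$ is a $j(p)$-mark of $\eta_p$ for all $p\in Q$.
\end{lem}

\begin{proof}
For $\alpha=(p,\delta)\in Q\times B_{3s}$ and $1\le n\le N$ put
$$f_\alpha=r(\delta)p,\qquad \lambda_\alpha(n)=\eta_p(\delta t_{p(n)})=\eta_p(t_{f_\alpha(n)}\delta).$$
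By \eqref{eq-par}, for fixed $\alpha$ these sites lie in an interval of at most $L$ sites of one row. Such an interval meets at most two blocks. This has two consequences. First, $\lambda_\alpha$ takes each value at most $2D$ times. Second, there are at most $|\Lambda|^2L$ possible sequences $\lambda_\alpha$, since the word on the interval is determined by its first letter and by the position and first letter of the second block. So the number of possible arrays $(\lambda_\alpha)_\alpha$ is bounded by a polynomial in $N$.

Call $n$ {\em clean} if $\lambda_\alpha(n)\notin C$ for all $\alpha\in Q\times B_{3s}$, and the letters $\lambda_\alpha(n)$ with $\alpha\in Q\times B_s$ are pairwise distinct.

\medskip
\noindent{\bf Claim:} {\it All but $O(1)$ of the integers $n\in\{1,\ldots,N\}$ are clean.}
\medskip

The first requirement excludes at most $2D|C|$ values of $n$ for each $\alpha$. For the second, take distinct $\alpha=(p,\delta)$ and $\alpha'=(p',\delta')$ in $Q\times B_s$. If $f_\alpha\ne f_{\alpha'}$, their difference is a nonconstant polynomial. Comparing indices in each of the at most four pairs of blocks shows that $\lambda_\alpha(n)=\lambda_{\alpha'}(n)$ for at most $4D$ values of $n$.

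Now let $f_\alpha=f_{\alpha'}=f$. Then $\delta\ne\delta'$. In case (a) we have $p'/p=r(\delta)/r(\delta')\in H$, so $p=p'$ and $r(\delta)=r(\delta')$. Thus in both cases the two letters are read from the same template, at the sites $v=t_{f(n)}\delta$ and $\gamma v$, where
$$\gamma=t_{f(n)}\delta'\delta^{-1}t_{-f(n)}=\delta't_{p'(n)-p(n)}\delta^{-1}\in W\setminus\{e\}.$$
Suppose that they agree for some $n$. By (T2) they equal a special letter $c$ with $\gamma(c)=c$. Hence $c_0=c-f(n)$ is fixed by $\delta'\delta^{-1}\in B_{2s}\setminus\{e\}$. In case (a) this is impossible, as $\delta'\delta^{-1}$ is a translation. In case (b) we have $c_0\in C$, and the special block through $v$ carries the letter $c_0$ at the site $t_{c_0-c}v=\delta$. So $\delta\in B_s$ is an anchor, contrary to the assumption. This proves the Claim.

\medskip

Each set $S_n=\{\lambda_\alpha(n):\alpha\in Q\times B_s\}$ meets $S_{n'}$ for at most $2D(|P||B_s|)^2$ values of $n'$. So there is $\varepsilon>0$, independent of $N$ and of the templates, such that for large $N$ we can select at least $\varepsilon N$ clean integers whose sets $S_n$ are pairwise disjoint.

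Choose the values of $\chi$ independently and uniformly at random. Each selected $n$ satisfies the conclusion with probability at least $\beta=(J+1)^{-|P||B_s|}$, and these events are independent. Hence the conclusion fails with probability at most $(1-\beta)^{\varepsilon N}$. The event of failure is determined by $Q$, $j$ and the array $(\lambda_\alpha)_\alpha$. There are only polynomially many choices for these, so for large $N$ some $\chi$ works for all of them.
\end{proof}

\subsection{The new rule}

Fix $N$ and $\chi$ as in Lemma \ref{lem-random}. Define a rule $R'$ over $A\times\Lambda$ as follows. A pair $(\xi,\eta)$ is legal at $v$ if $\xi$ is $R$-legal at $v$, $\eta$ satisfies (T1) and (T2) at $v$, and:
\begin{enumerate}
\item[(R1)] if $v$ is a $j$-mark of $\eta$, then $\xi_v=u_j$ on $B_m$;
\item[(R2)] if $v$ is an anchor with $\eta(v)=c$, then $\xi_v=\xi^*_c$ on $B_{2s}$.
\end{enumerate}

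\begin{lem}\label{lem-fill}
Let $\eta$ be a template on $V$, let $\Fix_V(B_m)\subset E\subset V$, and let $\xi:V\to A$. Assume that $\xi$ is $R$-legal at all sites within distance $3s$ of $E$ or of an anchor, that {\rm(R2)} holds at all anchors, and that {\rm(R1)} holds at all marks in $B_{5m}E$. Then there is $\xi'$ such that $(\xi',\eta)$ is $R'$-legal and $\xi'=\xi$ on $E$.
\end{lem}

\begin{proof}
Call a mark {\em near} if it lies in $B_{5m}E$, and {\em far} otherwise. Since $s=6m$, the balls $B_{3m}v$ about the marks are pairwise disjoint, and for each mark $v$ the map $\delta\mapsto\delta v$ is injective on $B_{3m}$. So we may define $\tilde\xi$ by
$$\tilde\xi(\delta v)=u_j(\delta)\qquad(v\text{ a far $j$-mark},\ \delta\in B_{3m}),$$
and $\tilde\xi=\xi$ elsewhere. Put
$$\tilde E=E\ \cup\bigcup_{v\text{ mark}}B_mv\ \cup\bigcup_{w\text{ anchor}}B_{2s}w .$$

We check that $\tilde\xi$ is $R$-legal at each $z\in B_m\tilde E$. If $z=\gamma v$ with $\gamma\in B_{2m}$ and $v$ a far $j$-mark, then $\tilde\xi_z=\gamma u_j$ on $B_m$, and $\gamma u_j\in R$. Otherwise $B_mz$ is contained in $B_{2m}E$, or in $B_{3m}v$ for a near mark $v$, or in $B_{2s+2m}w$ for an anchor $w$. A far mark is at distance greater than $5m$ from $E$, greater than $6m$ from $v$, and greater than $2s+6m$ from $w$. So $\tilde\xi=\xi$ on $B_mz$, and $\xi$ is legal at $z$ by assumption.

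As $R$ is $m$-extensible, some $R$-legal $\xi'$ agrees with $\tilde\xi$ on $\tilde E$. It satisfies (R1) at the far marks by construction. It agrees with $\xi$ on $E$, on $B_mv$ for the near marks $v$, and on $B_{2s}w$ for the anchors $w$. Hence (R1) and (R2) hold everywhere.
\end{proof}

\begin{lem}\label{lem-step}
The rule $R'$ is $m'$-extensible for some $m'$. In the pointed case there is an $R'$-legal labeling $(\xi',\eta^*)$ of $\Q$ such that $\xi'=\xi^*$ on the ball of radius $s$ about $0$.
\end{lem}

\begin{proof}
Take $m'\ge\kappa+7s$ with $W\subset B_{m'}$. Then $R'$ depends only on the coordinates in $B_{m'}$. Let $\Fix_V(B_{m'})\subset E$, and let $(\xi,\eta)$ be legal on $B_{m'}E$. Lemma \ref{lem-temp}(1), applied to $B_{4s}E$, gives a template $\eta'$ that agrees with $\eta$ on $B_{4s}E$. Every anchor of $\eta'$ lies in $B_{\kappa+4s}E$ and carries the same letter in $\eta$. Every $j$-mark of $\eta'$ in $B_{5m}E$ is a $j$-mark of $\eta$, since $3s+5m\le4s$. So Lemma \ref{lem-fill} applies to $\eta'$, $E$ and $\xi$, and yields a legal labeling that agrees with $(\xi,\eta)$ on $E$.

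For the second assertion, apply Lemma \ref{lem-fill} to $\eta^*$, $E=C$ and $\xi^*$. The anchors of $\eta^*$ are exactly the points of $C$, each labeled by itself. So (R2) holds, and there is no mark in $B_{5m}C$. The agreement of $\xi'$ and $\xi^*$ near $0$ follows from (R2) at the anchor $0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}

Let $P_1\subset P_2\subset\cdots$ be finite sets with union $\cP$, such that $P_1$ contains the polynomial $n$. Start with the trivial rule $R_0=\{0,1\}^\Gamma$ and the labeling $\xi^0\equiv0$ of $\Q$.

At step $k\ge1$, choose $m_k$, larger than at the earlier steps, such that $R_{k-1}$ is $m_k$-extensible. Apply the construction to $R_{k-1}$, $m_k$, $P_k$ and, in the pointed case, $\xi^*=\xi^{k-1}$. Put $s_k=6m_k$. We obtain a rule $R_k$ over $A_k=\{0,1\}\times\Lambda_1\times\cdots\times\Lambda_k$. In the pointed case, Lemma \ref{lem-step} also gives an $R_k$-legal labeling $\xi^k$ of $\Q$, whose last coordinate is the template $\eta^*_k$.

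Let $A_\infty=\{0,1\}\times\prod_{k\ge1}\Lambda_k$. For $y\in A_\infty^\Gamma$, let $y^{[k]}$ be its projection to $A_k^\Gamma$, and call its $\Lambda_k$-coordinate the {\em $k$-th template} of $y$. Define
$$Y=\{y\in A_\infty^\Gamma:\ y^{[k]}\text{ is $R_k$-legal for all }k\}.$$
This is a decreasing intersection of non-empty compact $\Gamma$-invariant sets, so it is non-empty.

Let finitely many non-empty open subsets of $Y$ be given. For all large $k$, each of them contains a set $\{y\in Y:y^{[k-1]}=u_j\text{ on }B_{m_k}\}$, where $u_j$ is one of the labelings chosen at step $k$. By (R1), $T^ny$ lies in that set whenever $t_n$ is a $j$-mark of the $k$-th template of $y$. Therefore Lemma \ref{lem-random}(a) shows that every $\tau_F$-orbit is dense in $Y^F$ when $F$ is $H$-separated. This is (1). In the same way, Lemma \ref{lem-random}(b) gives (2) for every $y$ such that
\begin{equation}\label{eq-good}
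\text{for infinitely many $k$, the $k$-th template of $y$ has no anchor in $B_{s_k}$.}
\end{equation}

The marks of step 1 force both symbols $0$ and $1$ to occur in $y^{[0]}$, so $Y$ has more than one point. By (1) all nonzero powers of $T$ are minimal. Hence $Y$ is infinite and has no isolated point, and so it is a Cantor set. In the plain case there are no anchors, and the proof is finished.

Consider the pointed case. By Lemma \ref{lem-step}, the labelings $\xi^k$ converge coordinatewise to some $\xi^\infty:\Q\to A_\infty$. Legality is a closed condition, so $y_0=\xi^\infty_0$ belongs to $Y$. We have $g_ry_0=y_0$ and $t_qy_0=\xi^\infty_q$.

It remains to show that a point $y\in Y$ violating \eqref{eq-good} has the form $t_qy_0$. For all $k\ge k_0$, its $k$-th template has an anchor $\delta_k\in B_{s_k}$, with some letter $c_k$. Put $q_k=\delta_k^{-1}(c_k)$. Since $B_{s_k}\delta_k^{-1}\subset B_{2s_k}$, condition (R2) gives
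\begin{equation}\label{eq-anchor}
y^{[k-1]}(\delta)=\xi^{k-1}(\delta(q_k))\qquad(\delta\in B_{s_k}).
\end{equation}
For $k>k_0$, take $\delta=\delta_{k-1}$ and read the last coordinate. This gives $\eta^*_{k-1}(\delta_{k-1}(q_k))=c_{k-1}$. The template $\eta^*_{k-1}$ takes the value $c_{k-1}$ only at the site $c_{k-1}$, so $q_k=q_{k-1}$. Thus $q_k$ is eventually a constant $q$. Letting $k\to\infty$ in \eqref{eq-anchor}, we get $y=\xi^\infty_q=t_qy_0$. \qed

\subsection{Proof of Theorem A}

We first record some consequences of the proposition.

\begin{lem}\label{lem-cons}
Let $Y$ and $\cE$ be as in Proposition \ref{prop-main}.
\begin{enumerate}
\item $(Y,T)$ is minimal and weakly mixing.
\item If $F$ is not $H$-separated, then no point of $Y\setminus\cE$ is $F$-minimal.
\item In the pointed case, the map $q\mapsto t_qy_0$ is injective, and for $r\in H\setminus\{1\}$ the only fixed point of $g_r$ is $y_0$.
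\end{enumerate}
\end{lem}

\begin{proof}
(1) Minimality is the case $F=\{1\}$. A minimal system that is not weakly mixing has a nonconstant continuous eigenfunction $f$ of modulus one \cite{KR}. Then $f(y)^2\overline{f(y')}$ is nonconstant and invariant under $T\times T^2$. But $T\times T^2$ has a dense orbit, because $\cE$ is countable and so $Y\setminus\cE\neq\emptyset$.

(2) Take distinct $a,b\in F$ with $r=b/a\in H$. By \eqref{eq-comm}, $g_rT^a=T^bg_r$. So the graph of $g_r$ is a proper closed $T^a\times T^b$-invariant subset of $Y^2$. For $y\notin\cE$ the orbit of $(y,y)$ is dense in this non-minimal system. Hence $(y,y)$ is not minimal, and neither is $y^{(F)}$.

(3) If $t_qy_0=y_0$ with $q\ne0$, then $y_0$ is $T$-periodic, which is impossible. This gives injectivity. Let $g_ry=y$, where $r=b/a\ne1$. The orbit of $(y,y)$ under $T^a\times T^b$ stays in the graph of $g_r$, so $y\in\cE$, say $y=t_qy_0$. Then $t_qy_0=g_ry=t_{rq}y_0$, and $q=0$.
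\end{proof}

\begin{proof}[Proof of Theorem A]
Take $X=Y$ in the plain case, and apply Proposition \ref{prop-main} and Lemma \ref{lem-cons}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $H$ be generated by $d+1$. Then $\{1,\ldots,d\}$ is $H$-separated and $\{1,\ldots,d+1\}$ is not.

(2) Let $H=\Q^*$. If $P$ contains two linear polynomials, apply Theorem A(2). Otherwise $P$ contains some $p$ of degree at least two. The polynomials $p(n+l)-p(l)$, $l\in\N$, are then distinct members of $\cP$. Let $U$ be a neighborhood of $x$ that is disjoint from some non-empty open set $U'$. By Theorem A(1), for each $k$ there is $n$ with $T^{p(n+l)-p(l)}x\in T^{-p(l)}U'$ for $1\le l\le k$. So none of $n+1,\ldots,n+k$ is a return time to $U$.
\end{proof}

\section{Prescribing the sets of exponents}

In this section Theorem B is derived from the pointed case of Proposition \ref{prop-main}.

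\subsection{Two standard lemmas}

Both lemmas are well known, and we include their short proofs.

\begin{lem}\label{lem-color}
Let $h$ be a homeomorphism of a Cantor set $Z$ with a unique fixed point $z_0$. Then there is a continuous $f:Z\setminus\{z_0\}\to\{1,2,3\}$ with $f(hz)\ne f(z)$ for all $z\neq z_0$.
\end{lem}

\begin{proof}
Partition $Z\setminus\{z_0\}$ into compact open sets $O_1,O_2,\ldots$ with $hO_i\cap O_i=\emptyset$. Inductively, give $z\in O_i$ the least color not taken by those of $hz$ and $h^{-1}z$ that lie in $O_1\cup\cdots\cup O_{i-1}$. This coloring is locally constant.
\end{proof}

\begin{lem}\label{lem-graph}
Let $(Z,S)$ be minimal, let $Z_0\subset Z$ be non-empty and invariant, and let $\phi$ be a continuous equivariant map from $Z_0$ into some system. Then the closure $X$ of the graph of $\phi$ is a minimal extension of $Z$. If $Z$ is weakly mixing, so is $X$.
\end{lem}

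\begin{proof}
By continuity, the only point of $X$ above $z\in Z_0$ is $(z,\phi(z))$, and such points are dense in $X$. Hence a closed subset of $X^k$ that projects onto $Z^k$ equals $X^k$. Apply this to a minimal subset of $X$, and to the orbit closure of a point of $X^2$ whose image has a dense orbit in $Z^2$.
\end{proof}

\subsection{Coloring near the fixed point}

Let $\cF$ be admissible. We shall use admissibility in the following form:
\begin{equation}\label{eq-adm}
\text{if $F\in\cF$, $\lambda\in\Q^*$ and $\lambda G\subset F$, then $G\in\cF$.}
\end{equation}
Indeed $\lambda G\in\cF$, and if $\lambda=k/l$ then $kG=l(\lambda G)\in\cF$.

Let $Y$ and $y_0$ be given by the pointed case of Proposition \ref{prop-main} with $H=\Q^*$, and put $Y^*=Y\setminus\{y_0\}$. List the sets of exponents outside $\cF$ as $G_1,G_2,\ldots$ (the list may be empty). Each of them has at least two elements.

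\begin{lem}\label{lem-key}
There are continuous maps $f_i:Y^*\to\{0,1,2,3\}$, one for each $G_i$, such that:
\begin{enumerate}
\item for every $y\in Y^*$, the values $f_i(g_by)$, $b\in G_i$, are not all equal;
\item for every $F\in\cF$ there are points $z_k\in Y\setminus\cE$ with $z_k\to y_0$ such that, for all $i$ and all $a\in F$, we have $f_i(g_az_k)=0$ for large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
List $\cF$ as $F_1,F_2,\ldots$, with each member repeated infinitely often. Let $Q_j$ be the finite set of quotients $b/b'$ with $b,b'\in G_i$ for some $i\le j$. We choose inductively non-empty compact open sets $O_j\subset Y^*$ such that, with $U_j=\bigcup_{a\in F_j}g_aO_j$,
\begin{enumerate}
\item[(i)] $U_j$ lies within distance $1/j$ of $y_0$;
\item[(ii)] $g_rU_j\cap U_l=\emptyset$ for $r\in Q_j$ and $l<j$;
\item[(iii)] $g_{ra'/a}O_j\cap O_j=\emptyset$ whenever $r\in Q_j$, $a,a'\in F_j$ and $ra'/a\ne1$.
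\end{enumerate}
The dilations fix $y_0$, and the earlier sets $U_l$ are compact and miss $y_0$. So (i) and (ii) hold once $O_j$ is close enough to $y_0$. By Lemma \ref{lem-cons}(3), condition (iii) holds once $O_j$ is a small enough neighborhood of a point of $Y^*$.

By (i), the set $D_i=\bigcup_{j\ge i}U_j$ is clopen in $Y^*$.

\medskip
\noindent{\bf Claim:} {\it There is no $y$ with $g_by\in D_i$ for all $b\in G_i$.}
\medskip

For such a $y$, condition (ii) would put all the points $g_by$ in the same $U_j$, with $j\ge i$. So for each $b\in G_i$ there would be $a(b)\in F_j$ with $g_{b/a(b)}y\in O_j$. By (iii), $\lambda=a(b)/b$ does not depend on $b$. Then $\lambda G_i\subset F_j$, contradicting \eqref{eq-adm}. This proves the Claim.

\medskip

Choose distinct $b,b'\in G_i$. Put $f_i=0$ on $D_i$, and on $Y^*\setminus D_i$ let $f_i$ be the coloring that Lemma \ref{lem-color} gives for $g_{b'/b}$. A common value in (1) cannot be $0$, by the Claim. It cannot be nonzero, since $g_{b'}y=g_{b'/b}(g_by)$. For (2), pick a point of $O_j\setminus\cE$ for each $j$ with $F_j=F$; this is possible as $\cE$ is countable. These points tend to $y_0$ by (i), and $f_i=0$ on $U_j$ for $j\ge i$.
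\end{proof}

\subsection{Proof of Theorem B}

Every system has a minimal point, and factor maps send minimal points to minimal points. Moreover $\tau_{kF}=\tau_F^k$, and a homeomorphism has the same minimal points as any of its nonzero powers \cite{GH}. So $\cM(X,T)$ is always admissible.

Conversely, let $\cF$ be admissible, and let $f=(f_i)_i$ be given by Lemma \ref{lem-key}. For $y$ in the $\Gamma$-invariant set $Y_0=Y\setminus\cE$, put
$$\iota(y)=\big(y,(f(t_qy))_{q\in\Q}\big),$$
and let $X$ be the closure of $\iota(Y_0)$. The translations act on $X$ by $t_q(y,\omega)=(t_qy,\omega(\cdot+q))$, and $\iota$ commutes with them. By Lemma \ref{lem-graph}, $(X,T)$ is minimal and weakly mixing. By the continuity of $f$,
\begin{equation}\label{eq-fiber}
\omega(q)=f(t_qy)\qquad\text{whenever $(y,\omega)\in X$ and $t_qy\ne y_0$.}
\end{equation}

We first show that no $x=(y,\omega)\in X$ is $G_i$-minimal. If $y\notin\cE$, this follows from Lemma \ref{lem-cons}(2). Otherwise we may assume that $y=y_0$, because the translations commute with $T$. For $n\ne0$ and $b\in G_i$ we have $T^{bn}y_0=g_bT^ny_0$, and so
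$$\omega(bn)=f(g_bT^ny_0).$$
By Lemma \ref{lem-key}(1), the $i$-th coordinates of $\omega(bn)$, $b\in G_i$, are not all equal. For $n=0$ they are all equal. Thus $x^{(G_i)}$ has a neighborhood to which it never returns under $\tau_{G_i}$, and it is not a minimal point.

Now let $x_0=(y_0,\omega_0)$, where $\omega_0(q)=f(t_qy_0)$ for $q\ne0$ and all coordinates of $\omega_0(0)$ are $0$. Let $F\in\cF$. The map
$$\phi_F:Y_0\to X^F,\qquad \phi_F(y)=(\iota(g_ay))_{a\in F},$$
is continuous, and $\phi_F\circ T=\tau_F\circ\phi_F$ by \eqref{eq-comm}. By Lemma \ref{lem-graph} the closure of its graph is minimal. Hence $\overline{\phi_F(Y_0)}$ is a minimal subset of $(X^F,\tau_F)$. For the points $z_k$ of Lemma \ref{lem-key}(2) we have $\iota(g_az_k)\to x_0$ for each $a\in F$. So $x_0\in X$ and $x_0^{(F)}\in\overline{\phi_F(Y_0)}$. Therefore $x_0$ is $F$-minimal for every $F\in\cF$, and $\cM(X,T)=\cF$. \qed

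\section{The complexity of the existence problem}

We now prove Theorem C, by coding trees into almost one-to-one extensions of a fixed system.

\subsection{Trees}

Let $I$ be the set of non-empty finite sequences $q=(q_0,\ldots,q_{k-1})$ of rationals with $0\le q_0<1$. A {\em tree} is a set $\cT\subset I$ that contains the non-empty initial segments of its members. The trees form a closed subset of $\{0,1\}^I$. An {\em infinite branch} of $\cT$ is an infinite sequence whose non-empty finite initial segments all lie in $\cT$.

The set of trees with an infinite branch is {\em complete analytic}: it is analytic, and every analytic subset of a zero-dimensional Polish space is its preimage under a continuous map \cite[Theorem 27.1]{Ke}.

\subsection{Proof of Theorem C}

The multiply minimal points of order $d$ form a Borel subset of $(\{0,1\}^\N)^\Z$, by the description of minimal points through syndetic return times. So the set of $X\in\mathcal K$ containing such a point is analytic. It suffices to find a continuous map $\cT\mapsto X_\cT\in\mathcal K$ such that $X_\cT$ has a multiply minimal point of order $d$ if and only if $\cT$ has an infinite branch.

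Let $H$ be generated by $2,\ldots,d$, and let $\ell>d$ be a prime. Take $Y$ and $y_0$ from the pointed case of Proposition \ref{prop-main}. Finite sets of powers of $\ell$ are $H$-separated, so
$$(Z,S)=\prod_{i\ge0}(Y,T^{\ell^i})$$
is minimal. We also write $S$ for the induced map on $Y^k$, the product of the first $k$ factors. For a finite or infinite sequence $q$ of rationals and $1\le a\le d$, put
$$z_q=(t_{q_i}y_0)_i,\qquad h_{q,a}=\prod_it_{q_i}g_at_{-q_i}.$$
Then
\begin{equation}\label{eq-h}
h_{q,a}z_q=z_q,\qquad h_{q,a}S=S^ah_{q,a}.
\end{equation}

Let $q\in I$ have length $k$. By Lemma \ref{lem-cons}(3), $z_q$ is the only fixed point of $h_{q,2}$ in $Y^k$. Let $f_q:Y^k\setminus\{z_q\}\to\{1,2,3\}$ be the coloring that Lemma \ref{lem-color} gives for $h_{q,2}$. We regard $f_q$ as a function on an open subset of $Z$.

Let $Z_0$ be the set of points of $Z$ whose first coordinate is not in $\cE$. Let $X_\emptyset$ be the closure of
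$$\big\{\big(z,(f_q(S^nz))_{q\in I,\,n\in\Z}\big):z\in Z_0\big\}$$
in $\Omega=Z\times\{0,1,2,3\}^{I\times\Z}$, where $\Omega$ carries the product of $S$ and the shift in $n$. By Lemma \ref{lem-graph}, $X_\emptyset$ is minimal.

For a tree $\cT$, let $X_\cT$ be the image of $X_\emptyset$ under the map that replaces all coordinates $(q,n)$ with $q\in\cT$ by $0$. This map is equivariant, and is jointly continuous in the tree and the point. So $X_\cT$ is a minimal extension of $Z$ and depends continuously on $\cT$. Since $\Omega$ is zero-dimensional, it embeds in the shift on $(\{0,1\}^\N)^\Z$, and we may regard $X_\cT$ as a member of $\mathcal K$. As in \eqref{eq-fiber}, for $(z,\omega)\in X_\cT$ we have
\begin{equation}\label{eq-fiber2}
\omega(q,n)=f_q(S^nz)\qquad\text{whenever $q\notin\cT$ and $f_q(S^nz)$ is defined.}
\end{equation}

Suppose that $q$ is an infinite branch of $\cT$. By \eqref{eq-h}, the map $z\mapsto(h_{q,a}z)_{1\le a\le d}$ is equivariant from $(Z,S)$ to $(Z^d,\tau_d)$ and sends $z_q$ to $(z_q,\ldots,z_q)$. So this diagonal point is minimal. If $f_{q'}(S^nz_q)$ is undefined for some $q'\in I$ and $n\in\Z$, then $q'_i=q_i+n\ell^i$ for all entries of $q'$. As $q_0,q_0'\in[0,1)$, this forces $n=0$, and then $q'\in\cT$. Hence, by \eqref{eq-fiber2}, $X_\cT$ has exactly one point $x$ above $z_q$. Minimal points lift to minimal points under factor maps, so $(x,\ldots,x)$ is minimal under $\tau_d$.

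Conversely, let $x=(z,\omega)\in X_\cT$ be multiply minimal of order $d$. Then the $i$-th coordinate of $z$ is $\{\ell^i,2\ell^i\}$-minimal in $(Y,T)$, so it lies in $\cE$ by Lemma \ref{lem-cons}(2). Thus $z=z_q$ for an infinite sequence $q$. Replacing $x$ by a point of its orbit, we may assume that $0\le q_0<1$. Suppose that a non-empty initial segment $q'$ of $q$ is not in $\cT$. For $n\ne0$, \eqref{eq-h} and \eqref{eq-fiber2} give
$$\omega(q',2n)=f_{q'}(h_{q',2}S^nz_{q'})\ne f_{q'}(S^nz_{q'})=\omega(q',n).$$
So $(x,x)$ has a neighborhood to which it never returns under $\tau_2$, a contradiction. Hence $q$ is an infinite branch of $\cT$. \qed

\subsection{Some open questions}

Theorem A controls every point, but only for the families that come from subgroups of $\Q^*$. Theorem B covers every admissible family, but its $F$-minimal points are exceptional when $|F|\ge2$. We have not been able to prove the common strengthening.

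\begin{ques}
Let $\cF$ be admissible. Is there a minimal weakly mixing system in which every point is $F$-minimal for $F\in\cF$, and no point is $F$-minimal for $F\notin\cF$?
\end{ques}

The horocycle map of \cite{HSY} is uniquely ergodic, whereas our construction does not control invariant measures.

\begin{ques}
Can the systems in Theorems A and B be chosen uniquely ergodic?
\end{ques}

\end{document}
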